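# Green–red webs from one symmetrizer identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tubbenhauer, Vaz and Wedrich proved that green–red webs present, as braided monoidal categories, both the idempotented Hecke category and the category of $U_q(\mathfrak{gl}_N)$-modules generated by exterior and symmetric powers. We give a short proof that uses neither Howe duality nor any earlier theorem on webs. The point is that the square switch relation is the Jones–Wenzl-type recursion for Hecke symmetrizers. Read in one direction, the recursion constructs the presentation functor. Read in the other, it constructs the inverse.

## 1. Known results and what is new

The theorem is the main result of [TVW] (Theorems 3.20 and 3.22 there). That proof has four ingredients.

- The functor and its fullness come from super $q$-Howe duality, after the relations of $\dot U_q(\mathfrak{gl}_{m|n})$ are checked on webs.
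- Faithfulness is reduced to the theorem of Cautis, Kamnitzer and Morrison [CKM], which rests on skew Howe duality.
- The braiding uses the pitchfork and Reidemeister calculations of [MOY] and the braiding theorem of [CKM].
- The Hecke statement is deduced last, from quantum Schur–Weyl duality for large $N$.

For webs of one colour there are other proofs, by light ladders (Elias [E]) and by Schur categories, codeterminant bases and Ringel duality ([BEEO], Brundan [B]). These need more machinery, but they also give integral results, which we do not attempt. Latifi and Tubbenhauer [LT] give minimal presentations of symmetric webs and note that their strategy adapts to two colours. Reduction to thin strands is a known technique; see [RT], [TVW], [BK], [BoW] and [P].

**What is new** is the proof, which establishes the full two-colour theorem as follows.

1. The Hecke statement comes first. We write down the functor and its inverse, and check both with one identity (Lemma 1). This step uses no representation theory, web basis or dimension count. In [TVW, Lemma 2.25], the identification of the thin web algebra with the Hecke algebra is instead a consequence of the main theorem.
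2. The rank $N$ statement then follows in a few lines from Schur–Weyl duality and its kernel. So that no difficulty is left in a citation, we prove these too.
3. The explicit crossings of [TVW] are identified by one sign-reversing involution. No pitchfork or thick Reidemeister move has to be checked.

Beyond the constructions needed to state the theorem, we use two textbook facts: the standard basis of the Hecke algebra, and highest weight theory, stated as (HW) in Section 5.

## 2. The statement

Everything is linear over $\Bbbk=\mathbb C(q)$. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$. All binomials are quantum binomials: $\binom nt=[n][n-1]\cdots[n-t+1]/[t]!$ for $n\in\mathbb Z$ and $t\ge0$.

### Webs

The strict monoidal category $\mathcal W$ is generated by objects $k_c$, where $k\ge1$ and the colour $c$ is $g$ (green) or $r$ (red). We set $1_g=1_r=\bullet$ and let $0_c$ be the unit object. In each colour the generating morphisms are merges and splits
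$$m_{k,l}\colon k\otimes l\to k+l,\qquad s_{k,l}\colon k+l\to k\otimes l .$$
They are identities if $k=0$ or $l=0$. We omit the colour from formulas that involve only one colour.

Write $I_k$ for the identity of $k$. The ladders with source $k\otimes l$ are
$$F^{(j)}=(I_{k-j}\otimes m_{j,l})(s_{k-j,j}\otimes I_l),\qquad E^{(j)}=(m_{k,j}\otimes I_{l-j})(I_k\otimes s_{j,l-j}).$$
Any term with a negative label is zero. Put $E=E^{(1)}$, $F=F^{(1)}$ and $D^c=s^c_{1,1}m^c_{1,1}$. The relations are:

- **(W1)** Merges are associative and splits are coassociative.
- **(W2)** $m_{k,l}s_{k,l}=\binom{k+l}{k}I_{k+l}$.
- **(W3)** On $k\otimes l$, the square switch holds: $E^{(a)}F^{(b)}=\sum_{t\ge0}\binom{k-l+a-b}{t}F^{(b-t)}E^{(a-t)}$.
- **(W4)** $D^g+D^r=[2]\,\mathrm{id}_{\bullet\otimes\bullet}$.

The quotient $\mathcal W_N$ is obtained by killing every web with a green edge of label greater than $N$. These are the categories $\infty\text{-}\mathbf{Web}_{\rm gr}$ and $N\text{-}\mathbf{Web}_{\rm gr}$ of [TVW]. The *degree* $|x|$ of an object is the sum of its labels. All webs preserve degree.

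The monochromatic crossings of [TVW] are as follows (their index $j_1$ is our $k-t$):
$$\beta^r_{k,l}=\sum_{t\ge0}(-q)^{-t}E^{(l-t)}F^{(k-t)},\qquad \beta^g_{k,l}=(-1)^{kl}\sum_{t\ge0}(-q)^{t}E^{(l-t)}F^{(k-t)}. \tag{1}$$
To cross $k$ over $l$ of the other colour, split $k$ into $k$ thin strands, cross each over $l$ by (1), merge again, and divide by $[k]!$. The crossings $\beta_{x,y}$ of arbitrary objects are then defined by the hexagon identities.

### The Hecke category

The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It has the standard basis $T_w$, $w\in\mathfrak S_n$. Juxtaposition gives maps $\otimes\colon H_n\otimes H_{n'}\to H_{n+n'}$. Put
$$u_i^r=T_i+q^{-1},\qquad u_i^g=q-T_i .$$
In terms of $u_i=u_i^r$, the defining relations read
$$u_i^2=[2]u_i,\qquad u_iu_j=u_ju_i\ \ (|i-j|>1),\qquad u_iu_{i+1}u_i-u_i=u_{i+1}u_iu_{i+1}-u_{i+1}. \tag{2}$$

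Let $\omega$ be the $\mathbb C$-algebra involution of $H_n$ given by $q\mapsto q^{-1}$ and $T_i\mapsto-T_i$. It fixes all quantum integers and exchanges $u_i^r$ with $u_i^g$. Define
$$p_k^r=\frac1{\gamma_k}\sum_{w\in\mathfrak S_k}q^{\ell(w)}T_w,\qquad p_k^g=\omega(p_k^r),\qquad \gamma_k=\sum_{w\in\mathfrak S_k}q^{2\ell(w)}=q^{k(k-1)/2}[k]! .$$
Pairing each $w$ with its left, or right, multiple by $(i\;\,i{+}1)$ gives
$$T_ip_k^r=p_k^rT_i=q\,p_k^r,\qquad T_ip_k^g=p_k^gT_i=-q^{-1}p_k^g. \tag{3}$$
Hence $p_k$ is an idempotent. It *absorbs*, on either side, every $p_j$ of the same colour placed on $j$ consecutive strands among its own. Note that $[2]p_2=u_1$.

The category $\check H$ has the same objects as $\mathcal W$. For an object $x$, let $p_x\in H_{|x|}$ be the tensor product of the idempotents $p_k^c$ corresponding to its letters $k_c$. Then $\operatorname{Hom}_{\check H}(x,y)=p_yH_np_x$ if $|x|=|y|=n$, and it is zero otherwise. The braiding, inherited from the braid groups, is
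$$\tau_{x,y}=T_w(p_x\otimes p_y)=(p_y\otimes p_x)T_w,$$
where $w$ moves the first $|x|$ places past the last $|y|$.

### Modules

Let $V=V_N$ be the vector representation of $\mathbf U_N=U_q(\mathfrak{gl}_N)$, with weight basis $v_1,\dots,v_N$. As in [TVW],
$$e_iv_j=\delta_{j,i+1}v_i,\qquad f_iv_j=\delta_{j,i}v_{i+1},\qquad K_iv_j=q^{\delta_{j,i}-\delta_{j,i+1}}v_j,$$
$$\Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i .$$
The $R$-matrix braiding is normalized to have eigenvalues $q$ and $-q^{-1}$ on $V\otimes V$, where it is given by
$$v_i\otimes v_j\mapsto\begin{cases}v_j\otimes v_i,&i<j,\\ q\,v_i\otimes v_i,&i=j,\\ v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j,&i>j.\end{cases} \tag{4}$$
Letting $T_i$ act by (4) in places $i,i+1$ gives an algebra map $H_n\to\operatorname{End}_{\mathbf U_N}(V^{\otimes n})$. So $\rho(x)=p_xV^{\otimes|x|}$ defines a monoidal functor $\rho$ from $\check H$ to $\mathbf U_N$-modules.

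By definition, $\bigwedge_q^kV=V^{\otimes k}/\sum_i\operatorname{im}u_i^r$. The subspace $\sum_i\operatorname{im}u_i^r$ is killed by $p_k^g$. Modulo this subspace we have $T_iv\equiv-q^{-1}v$, and hence $p_k^gv\equiv v$, for every $v$. The subspace therefore equals $\ker p^g_k$, so $\rho(k_g)\cong\bigwedge_q^kV$. In the same way, $\rho(k_r)\cong\operatorname{Sym}_q^kV$.

Let $\mathcal R_N$ be the full category of modules isomorphic to finite direct sums of tensor products of these powers. It is the category $\mathfrak{gl}_N\text{-}\mathbf{Mod}_{\rm es}$ of [TVW].

> **Theorem.**
>
> **(a)** There is an isomorphism of monoidal categories $\Gamma\colon\mathcal W\to\check H$ that is the identity on objects and satisfies
> $$\Gamma(I_k)=p_k,\qquad\Gamma(s_{k,l})=p_{k+l},\qquad\Gamma(m_{k,l})=\tbinom{k+l}{k}p_{k+l}. \tag{5}$$
>
> **(b)** For every $N$, the functor $\rho\Gamma$ induces a fully faithful monoidal functor $\Gamma_N\colon\mathcal W_N\to\mathcal R_N$.
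>
> **(c)** The crossings $\beta$ form a braiding on $\mathcal W$ and on $\mathcal W_N$, and the functors $\Gamma$ and $\Gamma_N$ are braided.
>
> Consequently, the additive closure of $\mathcal W$ is braided monoidally equivalent to that of $\check H$, and the additive closure of $\mathcal W_N$ is braided monoidally equivalent to $\mathcal R_N$.

## 3. The identity

The following recursion is classical. Web versions of it appear in [RT] and [TVW].

**Lemma 1.** *Let $k\ge1$, and put $p=p_k\otimes1$ and $p'=1\otimes p_k$ in $H_{k+1}$. In either colour,*
$$[k+1]\,p_{k+1}=[k]\,p\,u_k\,p-[k-1]\,p=[k]\,p'u_1p'-[k-1]\,p' .$$

*Proof.* By $\omega$, it suffices to treat red. Decomposing $\mathfrak S_{k+1}$ into cosets of $\mathfrak S_k$ gives
$$[k+1]\,p_{k+1}=q^{-k}\big(1+qT_k+q^2T_{k-1}T_k+\dots+q^kT_1\cdots T_k\big)\,p .$$
Multiply on the left by $p$. The left side is unchanged. By (3), the right side becomes
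$$q^{-k}p+q^{-k}(q+q^3+\dots+q^{2k-1})\,pT_kp=q^{-k}p+[k]\,pT_kp .$$
Now substitute $T_k=u_k-q^{-1}$ and use $q^{-k}-q^{-1}[k]=-[k-1]$. This gives the first expression. The second follows by applying the automorphism $T_i\mapsto T_{k+1-i}$. ∎

## 4. Proof of (a)

### Step 1. Only thin square switches need checking

Suppose that merges and splits in some linear monoidal category satisfy (W1), (W2) and the case $a=b=1$ of (W3), namely
$$EF-FE=[k-l]\quad\text{on } k\otimes l. \tag{6}$$
Then they satisfy all of (W3). This is the usual divided power calculation [L, 23.1.3], which we include.

By (W1), the two rungs of $FF^{(j)}$ combine into one rung containing the digon $m_{1,j}s_{1,j}$. So $FF^{(j)}=[j+1]F^{(j+1)}$ by (W2), and likewise for $E$. From (6),
$$EF^b-F^bE=\sum_{i=0}^{b-1}[k-l-2i]\,F^{b-1}=[b][k-l-b+1]\,F^{b-1}.$$
Dividing by $[b]!$ gives (W3) for $a=1$.

To pass from $a$ to $a+1$, put $d=k-l+a-b$, multiply (W3) on the left by $E$, and use the case $a=1$. The coefficient of $F^{(b-t)}E^{(a+1-t)}$ becomes
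$$[a+1-t]\binom dt+[a+d+2-t]\binom d{t-1}=[a+1]\binom{d+1}t,$$
where $\binom d{-1}=0$. The equality holds because $[a+1-t][d+1-t]+[t][a+d+2-t]=[a+1][d+1]$. Dividing by $[a+1]$ completes the induction.

### Step 2. The recursion implies the web relations

Under (5), both sides of coassociativity become $p_{h+k+l}$, and both sides of associativity become $\frac{[h+k+l]!}{[h]![k]![l]!}\,p_{h+k+l}$. Relation (W2) holds because $p_{k+l}$ is idempotent. Relation (W4) becomes $u_1^g+u_1^r=[2]$.

It remains to check (6). If $k=0$ or $l=0$, it follows from (W2). Otherwise put $\epsilon=p_k\otimes p_l$. By absorption and the two forms of Lemma 1, the images of $EF$ and $FE$ are, respectively,
$$[k][l+1]\;\epsilon\,(p_{k-1}\otimes p_{l+1})\,\epsilon=[k][l]\;\epsilon u_k\epsilon-[k][l-1]\,\epsilon,$$
$$[l][k+1]\;\epsilon\,(p_{k+1}\otimes p_{l-1})\,\epsilon=[k][l]\;\epsilon u_k\epsilon-[l][k-1]\,\epsilon .$$
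Their difference is $([l][k-1]-[k][l-1])\,\epsilon=[k-l]\,\epsilon$. So $\Gamma$ is a well-defined monoidal functor.

### Step 3. The web relations imply the recursion

Let $\sigma_k\colon k\to\bullet^{\otimes k}$ be the complete split. Let $\mu_k\colon\bullet^{\otimes k}\to k$ be the complete merge divided by $[k]!$. Both are well defined by (W1), and $\mu_k\sigma_k=I_k$ by (W2). Put $P_k=\sigma_k\mu_k$, so that $[2]P_2=D$.

Tensor products of these maps give $\sigma_x$ and $\mu_x$ for every object $x$, and $\Gamma(\sigma_x)=\Gamma(\mu_x)=p_x$. For a morphism $\xi\colon x\to y$ of degree $n$, put
$$\widehat\xi=\sigma_y\,\xi\,\mu_x\in\operatorname{End}_{\mathcal W}(\bullet^{\otimes n}),\qquad\text{so that}\qquad\xi=\mu_y\,\widehat\xi\,\sigma_x. \tag{7}$$
The operation $\xi\mapsto\widehat\xi$ is linear and respects composition and tensor products. By (W1),
$$\widehat{I}_k=P_k,\qquad\widehat s_{k,l}=P_{k+l},\qquad\widehat m_{k,l}=\tbinom{k+l}kP_{k+l}. \tag{8}$$
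In particular, exploding $m_{k-1,1}(I_{k-1}\otimes I_1)=m_{k-1,1}$ in this way gives $P_k(P_{k-1}\otimes I_1)=P_k$.

Write $D_i$ for $D$ on the thin strands $i,i+1$. On $k\otimes1$, relation (6) reads
$$s_{k,1}m_{k,1}=(m_{k-1,1}\otimes I_1)(I_{k-1}\otimes D)(s_{k-1,1}\otimes I_1)-[k-1]\,I_k\otimes I_1 .$$
Apply $\xi\mapsto\widehat\xi$ and put $P=P_k\otimes I_1$. We obtain
$$[k+1]\,P_{k+1}=[k]\,P\,D_k\,P-[k-1]\,P, \tag{9}$$
which is the recursion of Lemma 1.

For $k=2$, equation (9) says $[3]!\,P_3=D_1D_2D_1-D_1$. On $1\otimes2$, relation (6) is the mirror image
$$s_{1,2}m_{1,2}=(I_1\otimes m_{1,1})(D\otimes I_1)(I_1\otimes s_{1,1})-I_1\otimes I_2,$$
which gives $[3]!\,P_3=D_2D_1D_2-D_2$. Hence
$$D_1D_2D_1-D_1=D_2D_1D_2-D_2. \tag{10}$$

### Step 4. The inverse

We have $D_i^2=[2]D_i$ by (W2), and distant $D_i$ commute. Together with (10), these are the relations (2). So there are algebra maps, compatible with $\otimes$,
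$$\Phi\colon H_n\to\operatorname{End}_{\mathcal W}(\bullet^{\otimes n}),\qquad u_i^r\mapsto D_i^r .$$
They satisfy $\Gamma\Phi=\mathrm{id}$, because $\Gamma(D_i^r)=u_i^r$.

By (W4), we also have $\Phi(u_i^g)=D_i^g$. Lemma 1 and (9) then give $\Phi(p_k)=P_k$ in both colours, by induction on $k$. Comparing (5) with (8) shows that $\Phi\Gamma(\xi)=\widehat\xi$ for identities, merges and splits, and therefore for all $\xi$.

For $\xi\colon x\to y$ and $h\in p_yH_np_x$ we conclude that
$$\mu_y\,\Phi(\Gamma\xi)\,\sigma_x=\xi,\qquad\Gamma\big(\mu_y\,\Phi(h)\,\sigma_x\big)=p_yhp_x=h. \tag{11}$$
Thus $h\mapsto\mu_y\Phi(h)\sigma_x$ is inverse to $\Gamma$. This proves (a). ∎

## 5. Proof of (b)

Finite-dimensional type 1 modules over $\mathbf U_N$ are direct sums of simple highest weight modules [Ja, Chapter 5]. We use this in the following form.

**(HW)** *Let $M$ be such a module, and let $M^+_\lambda$ be its space of vectors of weight $\lambda$ killed by all $e_i$. Then $M_\lambda^+=0$ unless $\lambda$ is dominant. These spaces generate $M$ under the $f_i$, and restriction is an isomorphism $\operatorname{End}_{\mathbf U_N}(M)\cong\prod_\lambda\operatorname{End}_\Bbbk(M^+_\lambda)$.*

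Put $z_n=v_1\otimes\dots\otimes v_n\in V_n^{\otimes n}$. Formula (4) has two immediate consequences.

**(i)** The vector $T_wz_n$ is $z_n$ with its factors permuted by $w$. So $h\mapsto hz_n$ is a bijection from $H_n$ onto the weight space of weight $(1,\dots,1)$.

**(ii)** The idempotent $p_k^g$ kills every basis tensor with a repeated index. Indeed, such a tensor is obtained from its weakly increasing rearrangement by applying generators $T_j$. That rearrangement is a $q$-eigenvector of some $T_i$, so (3) gives the claim. In particular, $p^g_kV_N^{\otimes k}=0$ for $k>N$.

The next lemma is quantum Schur–Weyl duality [Ji], together with its well-known kernel. The use of a cyclic vector follows [BeW, Section 6], and the change of rank is the classical truncation idea [G].

**Lemma 2.** *The map $H_n\to\operatorname{End}_{\mathbf U_N}(V_N^{\otimes n})$ is surjective. It is injective if $n\le N$. If $n>N$, its kernel is the two-sided ideal generated by $p^g_{N+1}\otimes1$.*

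*Proof.* We first show by induction that $z_n$ generates the $\mathbf U_n$-module $V_n^{\otimes n}$. This is clear for $n\le1$. Let $Z=\mathbf U_nz_n$. Since $\mathbf U_{n-1}$ acts trivially on $v_n$, the induction hypothesis gives $Z\supseteq V_{n-1}^{\otimes(n-1)}\otimes v_n$.

The highest weight vectors of $V_n^{\otimes(n-1)}$ lie in $V_{n-1}^{\otimes(n-1)}$, because their weights are partitions of $n-1$. Since $f_i(v\otimes v_n)=f_iv\otimes v_n$, (HW) gives $Z\supseteq V_n^{\otimes(n-1)}\otimes v_n$. The formula
$$v\otimes v_i=e_i(v\otimes v_{i+1})-q^{-1}e_iv\otimes v_{i+1}$$
and descending induction on $i$ now give $Z=V_n^{\otimes n}$.

An endomorphism of $V_n^{\otimes n}$ is therefore determined by the image of $z_n$, which has weight $(1,\dots,1)$. By (i), it follows that $H_n\cong\operatorname{End}_{\mathbf U_n}(V_n^{\otimes n})$.

Let $\lambda$ be a partition of $n$ with $\ell(\lambda)$ parts. The $H_n$-module $Y_\lambda=(V_N^{\otimes n})^+_\lambda$ is the same for all $N\ge\ell(\lambda)$. This is because the $\lambda$-weight space involves only $v_1,\dots,v_{\ell(\lambda)}$ and is killed by every $e_i$ with $i\ge\ell(\lambda)$. By (HW), applied in ranks $n$ and $N$, the map in the lemma is thus the projection
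$$H_n\cong\prod_{\lambda\vdash n}\operatorname{End}_\Bbbk(Y_\lambda)\longrightarrow\prod_{\lambda\vdash n,\ \ell(\lambda)\le N}\operatorname{End}_\Bbbk(Y_\lambda).$$
This proves the first two assertions.

Now let $n>N$. By (ii), $p^g_{N+1}\otimes1$ lies in the kernel. In a product of matrix algebras, the ideal generated by an element consists of the factors in which that element is nonzero. So it remains to show that $p^g_{N+1}\otimes1$ is nonzero on $Y_\lambda$ whenever $\ell(\lambda)>N$.

The vector $p^g_kz_k$ is nonzero by (i). It is killed by every $e_i$, since $e_ip^g_kz_k=p^g_ke_iz_k=0$ by (ii). If $\lambda$ has column lengths $k_1\ge k_2\ge\cdots$, then
$$p^g_{k_1}z_{k_1}\otimes p^g_{k_2}z_{k_2}\otimes\cdots$$
is therefore a nonzero vector of $Y_\lambda$. Since $k_1=\ell(\lambda)>N$, it is fixed by $p^g_{N+1}\otimes1$. ∎

*Proof of (b).* By (ii), $\rho\Gamma$ kills $k_g$ for $k>N$, so it induces a monoidal functor $\Gamma_N$ on $\mathcal W_N$.

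Modules of different degrees have no weights in common, so there are no nonzero maps between them. In degree $n$,
$$\operatorname{Hom}_{\mathbf U_N}(p_xV^{\otimes n},p_yV^{\otimes n})=p_y\operatorname{End}_{\mathbf U_N}(V^{\otimes n})\,p_x .$$
So $\Gamma_N$ is full by Lemma 2 and (a).

Suppose that $\rho\Gamma(\xi)=0$ for some $\xi\colon x\to y$ of degree $n$. Then $\Gamma(\xi)=\Gamma(\xi)p_x$ kills $V^{\otimes n}$. If $n\le N$, Lemma 2 and (a) give $\xi=0$. If $n>N$, Lemma 2 gives $\Gamma(\xi)=\sum_ih_i(p^g_{N+1}\otimes1)h_i'$ for some $h_i,h_i'\in H_n$. By (11),
$$\xi=\sum_i\mu_y\,\Phi(h_i)\,(P^g_{N+1}\otimes\mathrm{id})\,\Phi(h_i')\,\sigma_x .$$
Every term contains a green edge labelled $N+1$, so $\xi=0$ in $\mathcal W_N$. Hence $\Gamma_N$ is faithful. ∎

## 6. Proof of (c)

The functor $\rho$ is braided. On tensor powers of $V$ this follows from (4) and the hexagon identities, and on their summands it follows by naturality. It is therefore enough to prove
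$$\Gamma(\beta_{x,y})=\tau_{x,y}. \tag{12}$$
Indeed, by (a) this makes $\beta$ a braiding on $\mathcal W$, and a braiding descends to the monoidal quotient $\mathcal W_N$.

The rules that build mixed and general crossings from monochromatic ones hold for every braiding, by naturality and the hexagon identities. So only (1) needs checking. The involution $\omega$ multiplies the crossing of $k$ thin strands over $l$ thin strands by $(-1)^{kl}$, so it carries the red case of (12) to the green case. We therefore treat red, using a state sum in the style of [MOY].

Let $n=k+l$ and work in $V_n^{\otimes n}$. For $X\subseteq\{1,\dots,n\}$, let $z_X$ be the tensor product of the $v_i$, $i\in X$, in increasing order. Put
$$v_X=\gamma_{|X|}\,p_{|X|}\,z_X,\qquad\langle X,Y\rangle=\#\{(i,j)\in X\times Y:\ i>j\}.$$
Thus $v_X$ is the sum of all rearrangements of $z_X$, each weighted by $q$ to the power of its number of inversions. Under (5), splits and merges act by
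$$s_{a,b}(v_Z)=\sum_{X\sqcup Y=Z,\ |X|=a}q^{\langle X,Y\rangle}\,v_X\otimes v_Y,\qquad m_{a,b}(v_X\otimes v_Y)=q^{-\langle Y,X\rangle}\,v_{X\sqcup Y}. \tag{13}$$
The first formula groups the rearrangements of $z_Z$ by the set of their first $a$ entries. The second follows from absorption and the three equalities
$$p_{a+b}(z_X\otimes z_Y)=q^{\langle X,Y\rangle}p_{a+b}z_{X\sqcup Y},\qquad\tbinom{a+b}{a}\gamma_a\gamma_b=q^{-ab}\gamma_{a+b},\qquad\langle X,Y\rangle+\langle Y,X\rangle=ab .$$

Let $A=\{1,\dots,k\}$ and $B=\{k+1,\dots,n\}$. The vector $v_A\otimes v_B$ is a nonzero multiple of $(p_k\otimes p_l)z_n$. By (i), an element of $H_n(p_k\otimes p_l)$ is determined by its value on this vector. The braiding $\tau$ sends it to $v_B\otimes v_A$. We must show that $\Gamma(\beta^r_{k,l})$ does the same.

Apply $E^{(l-t)}F^{(k-t)}$ to $v_A\otimes v_B$. To reach $v_X\otimes v_Y$, where $|X|=l$ and $Y$ is the complement of $X$, its four vertices must act as follows:

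1. Split $A$ into $S$ and $A\setminus S$, where $S\subseteq A\cap X$ and $|S|=t$.
2. Merge $A\setminus S$ with $B$.
3. Split the result into $X\setminus S$ and $Y$.
4. Merge $S$ with $X\setminus S$.

By (1) and (13), the coefficient of $v_X\otimes v_Y$ in $\Gamma(\beta^r_{k,l})(v_A\otimes v_B)$ is
$$\sum_{S\subseteq A\cap X}(-q)^{-|S|}q^{d(S)},\qquad d(S)=\langle S,A\setminus S\rangle-\langle B,A\setminus S\rangle+\langle X\setminus S,Y\rangle-\langle X\setminus S,S\rangle .$$

If $A\cap X=\emptyset$, then $X=B$ and $Y=A$. The only term has $d(\emptyset)=-kl+kl=0$, so the coefficient is $1$.

Otherwise $j=\min X$ lies in $A$, and $1,\dots,j-1$ all lie in $A\cap Y$. Let $S\subseteq A\cap X$ have size $t$ and not contain $j$. Adding $j$ to $S$ changes the four signed terms of $d(S)$ by
$$(j-1)-t,\qquad l,\qquad-(j-1),\qquad-(l-t-1),$$
respectively. These changes sum to $1$. Hence the terms for $S$ and $S\cup\{j\}$ cancel, and the coefficient is $0$.

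This proves (12), and with it (c). Finally, every object of $\mathcal R_N$ is isomorphic to a direct sum of objects $\Gamma_N(x)$. So the extension of $\Gamma_N$ to the additive closure is essentially surjective, and the Theorem follows. ∎

## 7. Comparison with the original functors

Let $G\colon\mathcal W_N\to\mathcal R_N$ be any braided monoidal functor with $G(\bullet)=V$. By (a) and (c), the algebra $\operatorname{End}(\bullet^{\otimes n})$ is generated by crossings, so $G$ and $\Gamma_N$ agree on it. By (7), the maps $\Gamma_N(\mu_x)\,G(\sigma_x)$ then form a monoidal natural isomorphism $G\to\Gamma_N$, with inverse $G(\mu_x)\,\Gamma_N(\sigma_x)$.

In particular, the functor that [TVW] obtains from Howe duality is isomorphic to ours. Moreover, by Lemma 2, $\rho$ is bijective on morphism spaces of degree at most $N$. This is the assertion of [TVW] that the functors $\Gamma_N$ stabilize to $\Gamma$ for large $N$.
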